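\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Go}{G^{(0)}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\ML}{\mathrm{M}_{\mathrm{L}}}
\newcommand{\MU}{\mathrm{M}_{\mathrm{U}}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}

\title[Strength of convergence: a short proof]{Strength of convergence in
principal groupoids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hazlewood and an Huef proved that, at a locally closed orbit of a principal
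groupoid, $k$-times convergence, $k$-fold accumulation of measure and relative
lower multiplicity at least $k$ are equivalent. We give a short proof of their
theorem in full generality. Multiplicity gives measure accumulation by one
application of Bessel's inequality, and measure accumulation gives $k$-times
convergence by an induction that uses no representation theory.
\end{abstract}

\maketitle

\section{Introduction}

Let a locally compact group $H$ act freely on a locally compact Hausdorff space
$X$. The action can fail to be proper because widely separated parts of an orbit
pass close to the same point. This happens in Green's example
\cite[pp.~95--96]{Green}, where $H=\mathbb{R}$ and a sequence of orbits in
$\mathbb{R}^3$ is folded so that each one runs twice alongside a limiting orbit.
Archbold and Deicke \cite[Definition~2.2]{AD} introduced \emph{$k$-times
convergence} in the orbit space to count such returns, following a notion of
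Ludwig for nilpotent Lie groups \cite{Ludwig}.

The returns can be counted in two other ways. One is to compare the Haar measure
of the time that the orbits spend near the limit point. The other uses the
multiplicity numbers of Archbold \cite{Archbold} and Archbold and Spielberg
\cite{AS} for the induced representations of $C_0(X)\rtimes H$. Archbold and
an~Huef showed in \cite[Theorem~1.1]{AaH} that the three counts agree. Hazlewood
and an~Huef extended this to principal groupoids in \cite[Section~6]{HaH}. Their
extension is the main theorem of the chapter on strength of convergence in
Hazlewood's thesis \cite{thesis}, and is Theorem~\ref{main} below.

The proofs in \cite{AaH,HaH,thesis} share a plan. A bound $M$ on a ratio of
measures is first shown to bound the multiplicity by $\lfloor M^2\rfloor$. This
is used to pass to an ideal in which the orbits have a unique limit. There an
excision lemma applies, and a second trace estimate improves the bound to
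$\lfloor M\rfloor$. The passage from measures to $k$-times convergence needs the
same localisation and the same lemma, and infinite multiplicity is treated
separately. The corresponding passage for non-free actions
\cite[Section~3]{AaH2} also assumes a unique limit.

Two changes make the preliminary bound, the localisation, the excision lemma and
the separate case unnecessary.

The first is in the order of choices. The earlier constructions of $k$-times
convergence fix $n$ and choose the $n$th terms of all $k$ sequences together, so
they need an estimate that is uniform over a neighbourhood of the limit point
$z$. We finish one sequence before starting the next. The ranges of the finished
sequences are then known to converge to $z$, and upper semicontinuity of the Haar
system at $z$ is the only estimate required (Proposition~\ref{measure-conv}).

The second is in the test function. Suppose $C$ is a compact set of elements with
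source $z$. In a principal groupoid, every non-empty source fibre of $CC^{-1}$ is
a translate of $C$. A bump function that fits closely around $CC^{-1}$ therefore
has nearly optimal integral over \emph{all} fibres at once, and it gives the
sharp bound directly (Theorem~\ref{mult-measure}).

Several ingredients come from the earlier work. Proposition~\ref{conv-mult} is a
condensed form of the argument of \cite[Theorem~2.3]{AD} and
\cite[Proposition~3.2]{HaH}. Choosing points outside translates of large compact
sets is from \cite[Proposition~4.1]{AaH}. Testing multiplicity on a
Hilbert--Schmidt operator is from \cite[Theorem~3.1]{AaH}, where a bump function
on a set of the form $CC^{-1}$ is one factor of the kernel; our use of Bessel's
inequality is an elementary case of \cite[Theorem~4.3]{AS}.
Lemma~\ref{bump}(a) is in \cite{HaH} and Lemma~\ref{baire} is from \cite{CaH2}.
We prove all of these as we need them, so the argument rests only on the basic
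facts in Section~\ref{prelim}. As a by-product, the equivalence of $k$-times
convergence and multiplicity holds at every orbit, locally closed or not
(Corollary~\ref{any-orbit}).

\section{Preliminaries}\label{prelim}

Throughout, $G$ is a second countable, locally compact, Hausdorff groupoid with
unit space $\Go$, range map $r$ and source map $s$, and $\PP=\{1,2,\dots\}$. For
$x\in\Go$ and $V\subset\Go$ we put $G_x=s^{-1}(x)$, $G_V=s^{-1}(V)$,
$G^V=r^{-1}(V)$ and $G_x^V=G_x\cap G^V$. The orbit of $x$ is $[x]=r(G_x)$, and
$G$ is \emph{principal} if $r$ is injective on every $G_x$. For $A,B\subset G$,
the set $AB$ of all defined products is compact when $A$ and $B$ are.

The space $G$ is metrisable and $\sigma$-compact. We fix compact sets
$K_1\subset K_2\subset\cdots$ whose interiors cover $G$. We write
$\gamma_n\to\infty$ if $\{\gamma_n\}$ has no convergent subsequence, or
equivalently if it is eventually outside each $K_m$.

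We assume that $G$ has a (right) Haar system $\lambda$. This is a family
$\{\lambda_x:x\in\Go\}$ of Radon measures such that
\begin{enumerate}
\item[(H1)] $\supp\lambda_x=G_x$;
\item[(H2)] $x\mapsto\int f\,d\lambda_x$ belongs to $C_c(\Go)$ for each
$f\in C_c(G)$; and
\item[(H3)] for each $\gamma\in G$, the homeomorphism
$\alpha\mapsto\alpha\gamma$ of $G_{r(\gamma)}$ onto $G_{s(\gamma)}$ carries
$\lambda_{r(\gamma)}$ to $\lambda_{s(\gamma)}$.
\end{enumerate}
The existence of a Haar system implies that $r\colon G\to\Go$ is open
\cite[Proposition~I.2.4]{Renault}. Measures and limits of measures take values in
$[0,\infty]$, and $0\cdot\infty=0$.

The convolution algebra $C_c(G)$ is dense in $C^*(G)$. For $x\in\Go$, the induced
representation $\LL^x$ of $C^*(G)$ acts on $L^2(G,\lambda_x)$ by
\[
\big(\LL^x(f)\xi\big)(\alpha)=\int f(\alpha\beta^{-1})\xi(\beta)\,d\lambda_x(\beta)
\qquad(f\in C_c(G),\ \alpha\in G_x).
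\]
In particular, $\LL^x(f)g$ is the restriction of $f*g$ to $G_x$ when
$g\in C_c(G)$. The norm of $L^2(G,\lambda_x)$ is written $\|\cdot\|_x$. If $G$ is
principal, then every $\LL^x$ is irreducible \cite[Lemma~2.4]{MW}.

Let $\pi$ and $\pi_1,\pi_2,\dots$ be irreducible representations of a
$C^*$-algebra, and let $\phi=(\pi(\cdot)\xi\mid\xi)$ be the vector state of a
unit vector $\xi$. For a weak$^*$ neighbourhood $N$ of $\phi$ in the state space,
let $d(\pi_n,N)$ be the supremum of the sizes of the finite orthonormal sets in
the space of $\pi_n$ all of whose vector states lie in $N$. The \emph{relative
lower} and \emph{upper multiplicities} of \cite{AS} are
\[
\ML(\pi,\{\pi_n\})=\inf_N\,\liminf_n d(\pi_n,N),\qquad
\MU(\pi,\{\pi_n\})=\inf_N\,\limsup_n d(\pi_n,N).
\]
They do not depend on $\xi$ (see \cite{AS} or \cite[Section~2]{AaH}). Thus
$\ML(\pi,\{\pi_n\})\ge k$ means that, for each $N$ and all large $n$, the space
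of $\pi_n$ contains $k$ orthonormal vectors whose vector states lie in $N$.

\begin{lemma}\label{bump}
Let $K$ be a non-empty compact subset of $G$.
\begin{enumerate}
\item[(a)] If $u_n\to u$ in $\Go$, then
$\limsup_n\lambda_{u_n}(K)\le\lambda_u(K)$.
\item[(b)] Suppose $O\supset K$ is open and $\lambda_u(K)<a$ for all $u\in\Go$.
Then there is $b\in C_c(G)$ with $\chi_K\le b\le\chi_O$ and
$\int b\,d\lambda_u<a$ for all $u\in\Go$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $O=G$. Choose $b_0\in C_c(G)$ with $\chi_K\le b_0\le\chi_O$, and
put $b_m=b_0\max\{0,1-m\dist(\cdot,K)\}$. The $b_m$ decrease to $\chi_K$, so the
functions $h_m(u)=\int b_m\,d\lambda_u$ in $C_c(\Go)$ decrease to $\lambda_u(K)$.
Since $\limsup_n\lambda_{u_n}(K)\le h_m(u)$ for every $m$, we get (a). In (b),
the compact sets $\{u:h_m(u)\ge a\}$ decrease and have empty intersection. One of
them is therefore empty, and we take $b$ to be the corresponding $b_m$.
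\end{proof}

\section{$k$-times convergence and lower multiplicity I}

In this section we pass from strength of convergence to multiplicity by
translating a single compactly supported vector. The groupoid version of the
definition is due to Clark and an~Huef \cite{CaH1}.

\begin{definition}\label{k-times}
Let $k\in\PP$ and $z\in\Go$. A sequence $\{x_n\}\subset\Go$ \emph{converges
$k$-times in $\Go/G$ to $z$} if we can choose $\gamma_n^{(i)}\in G_{x_n}$, for
$n\in\PP$ and $1\le i\le k$, so that as $n\to\infty$
\[
r(\gamma_n^{(i)})\to z\quad(1\le i\le k)\qquad\text{and}\qquad
\gamma_n^{(j)}(\gamma_n^{(i)})^{-1}\to\infty\quad(1\le i<j\le k).
\]
\end{definition}

\begin{prop}\label{conv-mult}
Suppose $G$ is principal and $\{x_n\}$ converges $k$-times in $\Go/G$ to $z$.
Then $\ML(\LL^z,\{\LL^{x_n}\})\ge k$.
\end{prop}

\begin{proof}
Choose a real-valued $g\in C_c(G)$ with $\|g\|_z>0$, and let $S=\supp g$. For $u$
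near $z$ we have $\|g\|_u>0$, and we let $\phi_u$ be the vector state of $\LL^u$
at $g/\|g\|_u$. For $f\in C_c(G)$,
\[
\phi_u(f)=\|g\|_u^{-2}\int (f*g)\,g\,d\lambda_u
\]
is continuous in $u$ by (H2). States have norm one and $C_c(G)$ is dense, so
$\phi_u\to\phi_z$ weak$^*$ as $u\to z$.

For $\gamma\in G$, the formula $(U_\gamma\xi)(\alpha)=\xi(\alpha\gamma^{-1})$
defines a unitary from $L^2(G,\lambda_{r(\gamma)})$ to
$L^2(G,\lambda_{s(\gamma)})$ by (H3). It intertwines $\LL^{r(\gamma)}$ and
$\LL^{s(\gamma)}$ because $(\alpha\gamma)(\beta\gamma)^{-1}=\alpha\beta^{-1}$.
Take $\gamma_n^{(i)}$ as in Definition~\ref{k-times}. For large $n$,
\[
\eta_n^{(i)}=\|g\|_{r(\gamma_n^{(i)})}^{-1}\,U_{\gamma_n^{(i)}}\,g
\]
is a unit vector in $L^2(G,\lambda_{x_n})$ whose vector state is
$\phi_{r(\gamma_n^{(i)})}$, and these states converge to $\phi_z$. The vector
$\eta_n^{(i)}$ vanishes off $S\gamma_n^{(i)}$. If $i<j$ and $S\gamma_n^{(i)}$
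meets $S\gamma_n^{(j)}$, then $\gamma_n^{(j)}(\gamma_n^{(i)})^{-1}$ lies in the
compact set $S^{-1}S$, which happens for only finitely many $n$. So
$\eta_n^{(1)},\dots,\eta_n^{(k)}$ are eventually orthonormal.
\end{proof}

\section{Measure accumulation and $k$-times convergence}

We next construct $k$-times convergence from a lower bound on measures. Here $G$
need not be principal, and nothing is assumed about $[z]$ or about other limits
of the orbits $[x_n]$.

\begin{prop}\label{measure-conv}
Let $k\in\PP$, $z\in\Go$ and $\{x_n\}\subset\Go$. Suppose that
$W_1\supset W_2\supset\cdots$ is a neighbourhood basis at $z$ in $\Go$ consisting
of compact sets, and that
\begin{equation}\label{hyp}
\liminf_n\lambda_{x_n}(G^{W_m})>(k-1)\lambda_z(K_m\cap G^{W_m})
\quad\text{for every }m.
\end{equation}
Then $\{x_n\}$ converges $k$-times in $\Go/G$ to $z$.
\end{prop}

\begin{proof}
Let $0\le j<k$, and suppose we have $j$ sequences
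$\{\gamma_n^{(1)}\},\dots,\{\gamma_n^{(j)}\}$ with the properties in
Definition~\ref{k-times}; for $j=0$ there is nothing to suppose. By induction it
is enough to add one more.

Fix $m$, and let $E_m$ be the compact set $K_m\cap G^{W_m}$. Right multiplication
preserves ranges, so $G^{W_m}\cap K_m\gamma=E_m\gamma$ for all $\gamma\in G$.
Since $r(\gamma_n^{(i)})\to z$, (H3) and Lemma~\ref{bump}(a) give
\begin{align*}
\limsup_n\lambda_{x_n}\Big(G^{W_m}\cap\bigcup_{i\le j}K_m\gamma_n^{(i)}\Big)
&\le\sum_{i\le j}\limsup_n\lambda_{r(\gamma_n^{(i)})}(E_m)\\
&\le j\lambda_z(E_m)<\liminf_n\lambda_{x_n}(G^{W_m}).
\end{align*}
Hence there is $n_m$ such that
\begin{equation}\label{room}
G_{x_n}^{W_m}\setminus\bigcup_{i\le j}K_m\gamma_n^{(i)}
\end{equation}
is non-empty for all $n\ge n_m$. We may assume that $n_1<n_2<\cdots$.

Choose $\gamma_n^{(j+1)}$ in the set \eqref{room} when $n_m\le n<n_{m+1}$, and
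put $\gamma_n^{(j+1)}=x_n$ when $n<n_1$. The $W_m$ decrease and the $K_m$
increase, so for all $n\ge n_m$ and $i\le j$ we have
\[
r(\gamma_n^{(j+1)})\in W_m\qquad\text{and}\qquad
\gamma_n^{(j+1)}(\gamma_n^{(i)})^{-1}\notin K_m.
\]
Thus $r(\gamma_n^{(j+1)})\to z$ and
$\gamma_n^{(j+1)}(\gamma_n^{(i)})^{-1}\to\infty$, as required.
\end{proof}

\section{Measure accumulation and bounds on lower multiplicity}

In this section we obtain the sharp comparison between multiplicity and measure.
It holds for every open set.

\begin{theorem}\label{mult-measure}
Suppose $G$ is principal, $k\in\PP$ and $\ML(\LL^z,\{\LL^{x_n}\})\ge k$. Then
\[
\liminf_n\lambda_{x_n}(G^V)\ge k\lambda_z(G^V)
\quad\text{for every open }V\subset\Go.
\]
\end{theorem}

\begin{proof}
Let $C\subset G_z^V$ be compact with $c:=\lambda_z(C)>0$, and let $t>1$. By inner
regularity it suffices to prove that $\lambda_{x_n}(G^V)\ge kc/t^2$ for all large
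$n$.

The set $CC^{-1}$ is a compact subset of the open set $G_V$. It meets $G_u$ only
if $u=r(\beta)$ for some $\beta\in C$. This $\beta$ is unique because $G$ is
principal, so $CC^{-1}\cap G_u=C\beta^{-1}$, which has $\lambda_u$-measure $c$ by
(H3). Thus $\lambda_u(CC^{-1})\le c$ for all $u$, and Lemma~\ref{bump}(b) gives
$b\in C_c(G)$ with
\[
\chi_{CC^{-1}}\le b\le\chi_{G_V}\qquad\text{and}\qquad
\int b^2\,d\lambda_u\le\int b\,d\lambda_u\le tc\,\chi_V(u)\quad(u\in\Go).
\]

Let $x\in\Go$ and let $\eta_1,\dots,\eta_k\in L^2(G,\lambda_x)$ be orthonormal.
Apply Bessel's inequality to $\beta\mapsto b(\alpha\beta^{-1})$ for each
$\alpha\in G_x$, and integrate over $\alpha$. With Tonelli's theorem and (H3),
this gives
\begin{equation}\label{bessel}
\begin{split}
\sum_{i=1}^k\|\LL^x(b)\eta_i\|_x^2
&\le\iint b(\alpha\beta^{-1})^2\,d\lambda_x(\alpha)\,d\lambda_x(\beta)\\
&=\int\Big(\int b^2\,d\lambda_{r(\beta)}\Big)\,d\lambda_x(\beta)
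\le tc\,\lambda_x(G^V).
\end{split}
\end{equation}

Now let $\phi$ be the vector state of $\LL^z$ at the unit vector
$\xi=c^{-1/2}\chi_C$. Since $b=1$ on $CC^{-1}$, the function $\LL^z(b)\xi$ equals
$c^{1/2}$ on $C$, and so
\[
\phi(b^**b)=\|\LL^z(b)\xi\|_z^2\ge c^2.
\]
The states $\psi$ with $\psi(b^**b)>c^2/t$ therefore form a neighbourhood of
$\phi$. By hypothesis, for all large $n$ there are orthonormal
$\eta_1,\dots,\eta_k\in L^2(G,\lambda_{x_n})$ with
$\|\LL^{x_n}(b)\eta_i\|_{x_n}^2>c^2/t$ for each $i$. Then \eqref{bessel} gives
$kc^2/t\le tc\,\lambda_{x_n}(G^V)$, as required.
\end{proof}

\begin{remark}
If $0<\lambda_z(G^V)<\infty$ and $\lambda_{x_n}(G^V)\le M\lambda_z(G^V)$ for
infinitely many $n$, then Theorem~\ref{mult-measure} gives
$\ML(\LL^z,\{\LL^{x_n}\})\le\lfloor M\rfloor$. This is the sharp bound of
\cite[Section~5]{HaH}.
\end{remark}

\section{$k$-times convergence and lower multiplicity II}

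To close the circle of implications we need a supply of good neighbourhoods of
$z$. The first lemma comes from \cite[Lemma~4.1]{CaH2}, and we prove it by the
usual Baire category argument. It is the only place where we use that $[z]$ is
\emph{locally closed}, that is, open in its closure.

\begin{lemma}\label{baire}
If $G$ is principal and $[z]$ is locally closed, then $G_z^{V_0}$ is relatively
compact for some open neighbourhood $V_0$ of $z$ in $\Go$.
\end{lemma}

\begin{proof}
The orbit $[z]$ is locally compact and Hausdorff, and is the union of the compact
sets $r(K_m\cap G_z)$. By Baire's theorem there are a compact $K\subset G_z$ and
an open $O\subset\Go$ with $\emptyset\ne O\cap[z]\subset r(K)$. Since $r$ is
injective on $G_z$, we have $G_z^O\subset K$.

Choose $\gamma\in G_O$ with $r(\gamma)=z$, and a compact neighbourhood
$D\subset G_O$ of $\gamma$. Then $V_0=r(\Int D)$ is an open neighbourhood of $z$.
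Given $\alpha\in G_z^{V_0}$, pick $\beta\in D$ with $r(\beta)=r(\alpha)$. Then
$\beta^{-1}\alpha\in G_z^O\subset K$, so $\alpha$ lies in the compact set $DK$.
\end{proof}

\begin{lemma}\label{balls}
Suppose $V_0$ is an open neighbourhood of $z$ in $\Go$ with
$\lambda_z(G^{V_0})<\infty$. Then $z$ has a decreasing neighbourhood basis of
compact sets $W_m\subset V_0$ with
\[
0<\lambda_z(G^{\Int W_m})=\lambda_z(G^{W_m})<\infty.
\]
\end{lemma}

\begin{proof}
Fix a metric on $\Go$. Small closed balls about $z$ are compact and lie in $V_0$.
The preimages under $r$ of the corresponding spheres are disjoint subsets of
$G^{V_0}$, so all but countably many are $\lambda_z$-null. Let the $W_m$ be
closed balls whose radii decrease to $0$ and avoid these exceptions. The measures
are positive because the open set $G^{\Int W_m}$ contains
$z\in\supp\lambda_z$.
\end{proof}

We can now prove the theorem of Hazlewood and an~Huef.

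\begin{theorem}[\cite{HaH,thesis}]\label{main}
Let $G$ be a second countable, locally compact, Hausdorff, principal groupoid
with Haar system $\lambda$. Fix $k\in\PP$, a sequence $\{x_n\}$ in $\Go$, and a
unit $z$ whose orbit is locally closed in $\Go$. These five conditions are
equivalent.
\begin{enumerate}
\item $\{x_n\}$ converges $k$-times in $\Go/G$ to $z$.
\item $\ML(\LL^z,\{\LL^{x_n}\})\ge k$.
\item Whenever $V$ is an open neighbourhood of $z$ in $\Go$ and $G_z^V$ is
relatively compact,
\[
\liminf_n\lambda_{x_n}(G^V)\ge k\lambda_z(G^V).
\]
\item For some real $R>k-1$, every $V$ as in \textup{(3)} satisfies
\[
\liminf_n\lambda_{x_n}(G^V)\ge R\lambda_z(G^V).
\]
\item Some decreasing neighbourhood basis $\{W_m\}$ at $z$ in $\Go$, consisting
of compact sets, satisfies
\[
\liminf_n\lambda_{x_n}(G^{W_m})>(k-1)\lambda_z(G^{W_m})\quad\text{for all }m.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
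Proposition~\ref{conv-mult} shows that (1) implies (2), and
Theorem~\ref{mult-measure} shows that (2) implies (3). Taking $R=k$ shows that
(3) implies (4).

Assume (4). Take $V_0$ from Lemma~\ref{baire}. Then $\lambda_z(G^{V_0})<\infty$,
so we can take $\{W_m\}$ from Lemma~\ref{balls}. Since $W_m\subset V_0$,
condition (4) applies to $V=\Int W_m$, and
\begin{equation}\label{four-five}
\liminf_n\lambda_{x_n}(G^{W_m})\ge R\lambda_z(G^{\Int W_m})
=R\lambda_z(G^{W_m})>(k-1)\lambda_z(G^{W_m}).
\end{equation}
This is (5).

Finally, (5) implies \eqref{hyp}, and hence (1) by
Proposition~\ref{measure-conv}.
\end{proof}

Applied to the groupoid of a free transformation group, Theorem~\ref{main} gives
\cite[Theorem~1.1]{AaH}; see \cite[Section~2]{HaH} for the identification of the
representations. Our proof also shows that the hypothesis on the orbit is needed
only for the conditions involving measures.

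\begin{cor}\label{any-orbit}
Suppose $G$ is principal. For any $k\in\PP$, $z\in\Go$ and $\{x_n\}\subset\Go$,
conditions \textup{(1)} and \textup{(2)} of Theorem~\ref{main} are equivalent.
\end{cor}

\begin{proof}
By Propositions~\ref{conv-mult} and~\ref{measure-conv}, we need only deduce
\eqref{hyp} from (2). If $\lambda_z(G^{V_0})<\infty$ for some open neighbourhood
$V_0$ of $z$, take $\{W_m\}$ from Lemma~\ref{balls}. Then
Theorem~\ref{mult-measure} gives \eqref{four-five} with $R=k$, and \eqref{hyp}
follows. Otherwise Theorem~\ref{mult-measure} shows that
$\lambda_{x_n}(G^W)\to\infty$ for every compact neighbourhood $W$ of $z$. In that
case \eqref{hyp} holds for any choice of $\{W_m\}$, because its right-hand side
is finite.
\end{proof}

\section{$k$-times convergence and upper multiplicity}

We finish with the counterpart of Corollary~\ref{any-orbit} for upper
multiplicity. In \cite{HaH,thesis} it is obtained when $[z]$ is locally closed
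and $[x_n]\to[z]$. The diagonal argument is that of \cite[Lemma~A.1]{AaH}.

\begin{cor}
Suppose $G$ is principal, and let $k\in\PP$, $z\in\Go$ and $\{x_n\}\subset\Go$.
Then $\MU(\LL^z,\{\LL^{x_n}\})\ge k$ if and only if some subsequence of $\{x_n\}$
converges $k$-times in $\Go/G$ to $z$.
\end{cor}

\begin{proof}
Fix a vector state $\phi$ of $\LL^z$. Since $C^*(G)$ is separable, $\phi$ has a
decreasing neighbourhood basis $\{N_m\}$ in the state space. If
$\MU(\LL^z,\{\LL^{x_n}\})\ge k$, choose $n_1<n_2<\cdots$ with
$d(\LL^{x_{n_m}},N_m)\ge k$. Then $\ML(\LL^z,\{\LL^{x_{n_m}}\})\ge k$.
Conversely, the lower multiplicity relative to any subsequence is at most
$\MU(\LL^z,\{\LL^{x_n}\})$. Now apply Corollary~\ref{any-orbit} to the
subsequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Archbold} R.~J. Archbold, \emph{Upper and lower multiplicity for
irreducible representations of $C^*$-algebras}, Proc. London Math. Soc. (3)
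\textbf{69} (1994), 121--143.

\bibitem{AD} R.~J. Archbold and K.~Deicke, \emph{Bounded trace $C^*$-algebras and
integrable actions}, Math. Z. \textbf{250} (2005), 393--410.

\bibitem{AaH} R.~J. Archbold and A.~an Huef, \emph{Strength of convergence in the
orbit space of a transformation group}, J. Funct. Anal. \textbf{235} (2006),
90--121; arXiv:math/0508342.

\bibitem{AaH2} R.~J. Archbold and A.~an Huef, \emph{Strength of convergence in
non-free transformation groups}, arXiv:1111.4282.

\bibitem{AS} R.~J. Archbold and J.~S. Spielberg, \emph{Upper and lower
multiplicity for irreducible representations of $C^*$-algebras. II}, J. Operator
Theory \textbf{36} (1996), 201--231.

\bibitem{CaH1} L.~O. Clark and A.~an Huef, \emph{Principal groupoid
$C^*$-algebras with bounded trace}, Proc. Amer. Math. Soc. \textbf{136} (2008),
623--634.

\bibitem{CaH2} L.~O. Clark and A.~an Huef, \emph{The representation theory of
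$C^*$-algebras associated to groupoids}, Math. Proc. Cambridge Philos. Soc.
\textbf{153} (2012), 167--191; arXiv:1007.2331.

\bibitem{Green} P.~Green, \emph{$C^*$-algebras of transformation groups with
smooth orbit space}, Pacific J. Math. \textbf{72} (1977), 71--97.

\bibitem{thesis} R.~Hazlewood, \emph{Categorising the operator algebras of
groupoids and higher-rank graphs}, PhD thesis, University of New South Wales,
2013; arXiv:1305.5900.

\bibitem{HaH} R.~Hazlewood and A.~an Huef, \emph{Strength of convergence in the
orbit space of a groupoid}, J. Math. Anal. Appl. \textbf{383} (2011), 1--24;
arXiv:1006.3115.

\bibitem{Ludwig} J.~Ludwig, \emph{On the behaviour of sequences in the dual of a
nilpotent Lie group}, Math. Ann. \textbf{287} (1990), 239--257.

\bibitem{MW} P.~S. Muhly and D.~P. Williams, \emph{Continuous trace groupoid
$C^*$-algebras}, Math. Scand. \textbf{66} (1990), 231--241.

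\bibitem{Renault} J.~Renault, \emph{A groupoid approach to $C^*$-algebras},
Lecture Notes in Mathematics 793, Springer, Berlin, 1980.

\end{thebibliography}

\end{document}
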